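\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\keywords}[1]{\vspace{3mm}\noindent\textbf{Keywords:}~\textit{#1}}
\newcommand{\BWT}{\ensuremath{\mathrm{BWT}}}
\newcommand{\SA}{\ensuremath{\mathrm{SA}}}
\newcommand{\LCP}{\ensuremath{\mathrm{LCP}}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\len}{\mathit{len}}
\newcommand{\pos}{\mathit{pos}}

\title{Suffixient Arrays from Peaks: a Short Proof of\\ Linear-Time, One-Pass Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

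\begin{document}

\maketitle

\begin{abstract}
The Suffixient Array of Cenzato et al.\ is a small sample of the prefixes of a text that supports pattern matching by binary search. For a text of length $n$ over $\sigma$ characters, they proved that it can be built in $O(n)$ time. With a different algorithm, they also built it in one pass over the Suffix Array, LCP array and Burrows--Wheeler transform of the reversed text, in $O(n+\bar r\log\sigma)$ time, where $\bar r$ is the number of runs of that transform. We give a short, self-contained proof of both results with a single algorithm. One elementary lemma about intervals shows that (i) the output is suffixient, (ii) it has minimum size, and (iii) the running time is linear. The algorithm makes one pass, takes $O(n)$ time, and keeps $O(\sigma)$ words besides its output. Previous linear-time one-pass algorithms keep $\Theta(n)$ words in the worst case.
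\end{abstract}

\keywords{Suffixient set, Right-maximal substring, Burrows--Wheeler transform, Streaming algorithms}

\section{Introduction and Overview of the Paper}

This paper simplifies the proof that Suffixient Arrays can be constructed efficiently. These arrays were introduced by Cenzato et al.~\cite{source} to index large repetitive texts, such as collections of genomes.

Call $\alpha c$ an \emph{extension} in a text $T$ if the string $\alpha$ is followed somewhere in $T$ by the character $c$, and somewhere else by a different character. A set of text positions is \emph{suffixient}~\cite{DGLMP} if each extension has an occurrence ending in the set. A Suffixient Array lists a smallest such set, of size $\chi$, in the co-lexicographic order of the prefixes ending there. To search for a pattern that occurs in $T$, one compares it with the text until a mismatch. The part of the pattern read so far is then an extension, so a binary search on the array finds a place from which the comparison can resume.

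The index rests on the construction theorem of \cite[Sections 5--6]{source}, which first appeared in~\cite{COP}: \emph{a Suffixient Array can be computed in linear time, and it can also be computed in compressed working space by one pass over three standard arrays}. That theorem is our subject. The query algorithms of~\cite{source} apply unchanged to the array we build.

\paragraph{Building Suffixient Arrays: state of the art}

The proof in~\cite{source} has three layers. The first matches the elements of a smallest suffixient set with the \emph{supermaximal} extensions, those that are not suffixes of other extensions. The second identifies these with maxima of the $\LCP$ array inside certain ranges, called boxes. The third shows, separately for each algorithm, that it finds those maxima. The one-pass algorithm uses a balanced search tree. The two linear-time algorithms use, respectively, the LF mapping and the arrays of previous and next smaller values.

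Bonizzoni, Gao and Riccardi~\cite{BGR} were the first to obtain linear time in one pass. They prove a new box characterization that avoids supermaximal extensions, and evaluate it with a list of candidates and a monotone stack. Olivares and Navarro~\cite{ON} give a practical algorithm with two stacks. Their proof is shorter, but takes the first two layers of~\cite{source} as given. In both algorithms the space grows with the height $h$ of the suffix tree of the reversed text, which can be $\Theta(n)$. The problem of reducing it, for instance to $O(\bar r)$, is raised in~\cite{ON}.

A second line of work uses the suffix tree itself, where supermaximal extensions have a simple local description. Fujimaru, Navarro, Romana and Urbina~\cite{FNRU} adapt the algorithms of Ukkonen and Weiner to maintain a smallest suffixient set online, and K\"oppl and Kucherov~\cite{KK} do so in near-real time. These methods store a suffix tree with its links in $\Theta(n)$ words, so they do not give the compressed-space half of the theorem. With more advanced data structures one can also work online on a run-length BWT~\cite{BGKK}, or reach sublinear time on suitable inputs~\cite{sublinear}. We do not pursue those goals.

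\subsection{Our contributions}

We prove both halves of the construction theorem together (Theorem~\ref{thm:main}). The proof uses no result about suffixient sets, and the algorithm needs only two arrays of $\sigma$ integers and a linked list of the alphabet. As Table~\ref{tab:bounds} shows, the simplification also improves the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
algorithm & one pass & time & words besides the output\\
\hline
Cenzato et al.\ \cite[Sections 6.3, 6.4]{source} & no & $O(n)$ & $O(n)$\\
Cenzato et al.\ \cite[Section 6.2]{source} & yes & $O(n+\bar r\log\sigma)$ & $O(\sigma)$\\
Bonizzoni et al.\ \cite{BGR} & yes & $O(n)$ & $O(\sigma+h)$\\
Olivares and Navarro \cite{ON} & yes & $O(n)$ & $O(\sigma+\bar r+h)$\\
Theorem~\ref{thm:main} & yes & $O(n)$ & $O(\sigma)$\\
\hline
\end{tabular}
\caption{Constructions from the arrays $\SA$, $\LCP$ and $\BWT$ of the reversed text. One-pass algorithms receive these arrays as a stream and do not store them.}
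\label{tab:bounds}
\end{table}

\paragraph{Profiles and peaks}

In Section~\ref{sec:char} we attach to each character $c$ an integer sequence $f_c$, its \emph{profile}. Lemma~\ref{lem:span} assigns to each extension $\alpha c$ a maximal interval on which $f_c\ge|\alpha|$. Every such interval contains a \emph{peak} of $f_c$, and one position per peak turns out to be both sufficient and necessary. So $\chi$ is the total number of peaks.

\paragraph{Computing the Suffixient Array}

In Section~\ref{sec:algo} we follow all $\sigma$ profiles at once and perform every change of every profile explicitly. This looks too expensive, as one step can lower all of them. However, each decrease marks the right end of the interval of some extension, and there are fewer than $2n$ extensions. This is why no search tree or stack is needed.

\paragraph{Relation to earlier ideas}

Our algorithm is a variant of the one-pass algorithm of Cenzato et al.\ \cite[Section 6.2]{source}. The profile $f_c$ is the history of their variable $R[c].len$, updated at every row rather than at run breaks only, and we select positions by their rule. Keeping candidates in a sorted doubly linked list, with one output list per character, is due to Bonizzoni et al.~\cite{BGR}. They remove a candidate once it is reported, whereas we leave every character in the list. Both papers prove minimality by exhibiting extensions none of which is a suffix of another, and so do we. Our count of decreases is a relative of the classical linear bound on the number of Weiner links~\cite{Blumer,BCKM}. What we add is Lemma~\ref{lem:span} and its two uses: it replaces the three layers of the correctness proof, and it shows that explicit updates already take linear time.

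\section{Preliminaries}\label{sec:prelim}

We write $[i,j]=\{i,\dots,j\}$ and $[n]=[1,n]$, and $\epsilon$ denotes the empty string. As in~\cite{source}, a \emph{text} is a string $T[1,n]$ with $n\ge2$ over $\Sigma=[\sigma]$, where $\sigma\le n$. Its last character $\$$ is the smallest in $\Sigma$ and occurs nowhere else. The \emph{co-lexicographic} order compares strings from right to left, a proper suffix being smaller. Space is measured in words of $\Theta(\log n)$ bits.

\begin{definition}[Suffixient set, Suffixient Array \cite{DGLMP,source}]\label{def:suffixient}
Let $\alpha\in\Sigma^*$ and $c\in\Sigma$. The string $\alpha c$ is an \emph{extension} if both $\alpha c$ and $\alpha a$ occur in $T$, for some character $a\ne c$. A set $S\subseteq[n]$ is \emph{suffixient} if every extension is a suffix of $T[1,x]$ for some $x\in S$. The minimum size of such a set is $\chi$. A \emph{Suffixient Array} lists the elements $x$ of a suffixient set of size $\chi$ in the co-lexicographic order of the prefixes $T[1,x]$.
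\end{definition}

Our extensions are the one-character right-extensions of right-maximal substrings in~\cite{source}. That paper also counts the non-empty suffixes of $T$ as right-maximal, but these end with $\$$ and cannot be extended.

Let $\rev T=T[n-1]\cdots T[1]\$$. Throughout, $\SA$, $\LCP$ and $\BWT$ are the Suffix Array, the longest common prefix array and the Burrows--Wheeler transform of $\rev T$. We call their indices \emph{rows}, and $\bar r$ is the number of equal-letter runs of $\BWT$. Put
\[
x_i=n-\SA[i]+1,\qquad \pi_i=T[1,x_i-1]\qquad (i\in[n]).
\]
The $i$-th smallest suffix of $\rev T$ is $\pi_i$ read backwards and followed by $\$$. In terms of $T$, the definitions of the three arrays therefore say the following.
\begin{itemize}
\item $\pi_1,\dots,\pi_n$ are the proper prefixes of $T$, including $\epsilon$, in co-lexicographic order. In particular, those ending with a given string occupy consecutive rows.
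\item $\BWT[i]=T[x_i]$ is the character that follows the prefix $\pi_i$.
\item For $i\in[2,n]$, $\LCP[i]$ is the length of the longest common suffix of $\pi_{i-1}$ and $\pi_i$.
\end{itemize}
We add the sentinels $\LCP[1]=\LCP[n+1]=-1$.

\begin{definition}[$c$-run break \cite{source}]
A row $i\in[2,n]$ is a \emph{$c$-run break} if exactly one of $\BWT[i-1]$ and $\BWT[i]$ equals $c$.
\end{definition}

\section{Characterization of Smallest Suffixient Sets by Peaks}\label{sec:char}

We first define profiles and relate them to extensions (Lemma~\ref{lem:span}). We then read a Suffixient Array off their peaks (Lemma~\ref{lem:peaks}).

\begin{definition}[Profile, span]
The \emph{profile} of $c\in\Sigma$ is given by $f_c(1)=-1$ and, for $i\in[2,n+1]$,
\begin{equation}\label{eq:profile}
f_c(i)=
\begin{cases}
\LCP[i] & \text{if $i$ is a $c$-run break,}\\
\min\{f_c(i-1),\LCP[i]\} & \text{otherwise.}
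\end{cases}
\end{equation}
It \emph{rises} at $i$ if $f_c(i)>f_c(i-1)$, and \emph{falls} at $i$ if $f_c(i)<f_c(i-1)$. For $\alpha\in\Sigma^*$, let
\[
\spn(\alpha c)=\{\,i\in[n]\ :\ \pi_i\text{ ends with }\alpha\text{ and }f_c(i)\ge|\alpha|\,\}.
\]
\end{definition}

Note that $-1\le f_c(i)\le\LCP[i]$ for all $i\in[n+1]$.

\begin{lemma}\label{lem:span}
The set $\spn(\alpha c)$ is non-empty if and only if $\alpha c$ is an extension. In that case it is an interval $[b,e]\subseteq[2,n]$ with $f_c(b-1)<|\alpha|$ and $f_c(e+1)<|\alpha|$.
\end{lemma}

\begin{proof}
If no $\pi_i$ ends with $\alpha$, then the span is empty and $\alpha c$ does not occur in $T$. Otherwise, let $[s,e]$ be the rows whose prefixes end with $\alpha$. Both $\LCP[s]$ and $\LCP[e+1]$ are smaller than $|\alpha|$, hence so are $f_c(s)$ and $f_c(e+1)$. For $i\in[s+1,e]$ we have $\LCP[i]\ge|\alpha|$, so \eqref{eq:profile} gives
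\[
f_c(i)\ge|\alpha|\quad\Longleftrightarrow\quad i\text{ is a $c$-run break, or }f_c(i-1)\ge|\alpha|.
\]
Thus $\spn(\alpha c)=[b,e]$, where $b$ is the first $c$-run break in $[s+1,e]$, and $f_c(b-1)<|\alpha|$. If there is no such break, the span is empty.

Such a break exists if and only if $\BWT[s,e]$ contains both $c$ and another character. The characters in $\BWT[s,e]$ are exactly those that follow $\alpha$ in $T$, so this says that $\alpha c$ is an extension.
\end{proof}

\begin{definition}[Peak]
A \emph{peak} of $f_c$ is an interval $[p,q]\subseteq[2,n]$ such that
\[
f_c(p-1)<f_c(p)=\dots=f_c(q)>f_c(q+1).
\]
Peaks of different profiles are regarded as different.
\end{definition}

Let $[p,q]$ be a peak of $f_c$. Since $f_c$ rises at $p$, this row is a $c$-run break and $f_c(p)=\LCP[p]$. Let $k\in\{p-1,p\}$ be the row with $\BWT[k]=c$, and let $\alpha$ be the longest common suffix of $\pi_{p-1}$ and $\pi_p$. We call $x_k$ the \emph{sample} of the peak and $\alpha c$ its \emph{witness}. The witness is a suffix of $\pi_kc=T[1,x_k]$. Moreover $|\alpha|=f_c(p)$, so $p\in\spn(\alpha c)$, and Lemma~\ref{lem:span} shows that
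\begin{equation}\label{eq:witness}
\text{the witness $\alpha c$ is an extension, and }\spn(\alpha c)=[p,q].
\end{equation}

\begin{example}
Figure~\ref{fig:example} shows the profiles for $T=\texttt{AABBAB\$}$. Taken column by column, the five peaks have witnesses \texttt{AB\$}, \texttt{AA}, \texttt{BA}, \texttt{AB}, \texttt{ABB} and samples $7,2,5,3,4$. The extension \texttt{BB} has span $[6,7]$. This span contains the peak $[6,6]$ of $f_{\texttt{B}}$, and \texttt{BB} indeed ends at its sample $4$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tabular}{|c|r|c|c|r|rrr|}
\hline
$i$ & $\pi_i$ & $\BWT[i]$ & $x_i$ & $\LCP[i]$ & $f_{\texttt{\$}}$ & $f_{\texttt{A}}$ & $f_{\texttt{B}}$\\
\hline
1 & $\epsilon$ & \texttt{A} & 1 & $-1$ & $-1$ & $-1$ & $-1$\\
2 & \texttt{A} & \texttt{A} & 2 & 0 & $-1$ & $-1$ & $-1$\\
3 & \texttt{AA} & \texttt{B} & 3 & 1 & $-1$ & \underline{\textbf{1}} & \underline{\textbf{1}}\\
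4 & \texttt{AABBA} & \texttt{B} & 6 & 1 & $-1$ & \underline{\textbf{1}} & \underline{\textbf{1}}\\
5 & \texttt{AAB} & \texttt{B} & 4 & 0 & $-1$ & 0 & 0\\
6 & \texttt{AABBAB} & \texttt{\$} & 7 & 2 & \underline{\textbf{2}} & 0 & \underline{\textbf{2}}\\
7 & \texttt{AABB} & \texttt{A} & 5 & 1 & 1 & \underline{\textbf{1}} & 1\\
8 & & & & $-1$ & $-1$ & $-1$ & $-1$\\
\hline
\end{tabular}
\caption{The three profiles of $T=\texttt{AABBAB\$}$, with their peaks underlined.}
\label{fig:example}
\end{figure}

\begin{lemma}\label{lem:peaks}
There are exactly $\chi$ peaks. Their samples, listed by increasing character and, within a character, by increasing $p$, form a Suffixient Array of $T$.
\end{lemma}

\begin{proof}
\emph{The samples are suffixient.} Let $\beta c$ be an extension. By Lemma~\ref{lem:span}, its span is a non-empty interval, with $f_c\ge|\beta|$ inside it and $f_c<|\beta|$ at its two neighbors. So the maximum of $f_c$ on the span is attained on a peak $[p,q]$ contained in the span. Let $\alpha c$ be the witness of this peak. Both $\alpha$ and $\beta$ are suffixes of $\pi_p$, and $|\beta|\le f_c(p)=|\alpha|$. Hence $\beta c$ is a suffix of $\alpha c$, and it ends at the sample of the peak.

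\emph{No suffixient set is smaller.} Suppose that the witnesses of two peaks end at the same text position. Then one of them, $\alpha c$, is a suffix of the other, $\alpha'c$, and the definition of span gives $\spn(\alpha'c)\subseteq\spn(\alpha c)$. By \eqref{eq:witness}, these spans are the two peaks themselves. Distinct peaks of $f_c$ are disjoint, so the two peaks coincide. Since witnesses are extensions, every suffixient set thus needs a separate position for each peak. It follows that the samples are distinct and that their number is $\chi$.

\emph{The order is correct.} A sample $x_k$ of $f_c$ represents the prefix $\pi_kc$, so the co-lexicographic order sorts samples first by $c$ and then by $k$. Two peaks of $f_c$ starting at $p<p'$ have sample rows $k\le p\le p'-1\le k'$.
\end{proof}

Each of the $\bar r-1$ run breaks starts at most two peaks, so the lemma also recovers the bound $\chi\le2\bar r$ of~\cite{DGLMP,source}.

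\section{Computing Suffixient Arrays}\label{sec:algo}

It remains to list the peaks. In Subsection~\ref{sec:onepass} we do so in one pass and linear time, and in Subsection~\ref{sec:space} we account for producing the input arrays.

\subsection{A one-pass linear-time algorithm}\label{sec:onepass}

At most two profiles rise at any row. Falls are just as rare on average.

\begin{lemma}\label{lem:falls}
All profiles together fall at most $2n-2$ times.
\end{lemma}

\begin{proof}
Suppose $f_c$ falls at $i$. Then $0\le f_c(i-1)\le\LCP[i-1]\le|\pi_{i-1}|$, so $\pi_{i-1}$ has a suffix $\alpha$ of length $f_c(i-1)$. The span of $\alpha c$ contains $i-1$ but not $i$. By Lemma~\ref{lem:span}, $\alpha c$ is an extension and $i=1+\max\spn(\alpha c)$. This extension determines both $c$ and $i$, so there are no more falls than extensions.

In the trie of the suffixes of $T$, the extensions are the children of the branching nodes. The trie has $n$ leaves. If $d_v\ge2$ is the number of children of a branching node $v$, then $\sum_v d_v\le2\sum_v(d_v-1)=2(n-1)$.
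\end{proof}

Algorithm~\ref{alg:peaks} stores the current value of $f_c$ in $\len[c]$. A doubly linked list $Q$ holds all characters by non-increasing $\len$, so the profiles about to fall are at its front. The links of $Q$ are stored in arrays indexed by character, which lets us move any character to the front in constant time.

\begin{algorithm}[ht]
\caption{Building a Suffixient Array from peaks}\label{alg:peaks}
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{The triples $(\SA[i],\LCP[i],\BWT[i])$ of $\rev T$, for $i=1,\dots,n$ in this order.}
\Output{A Suffixient Array of $T$.}
\lForEach{$c\in\Sigma$}{$(\len[c],\pos[c])\gets(-1,0)$; $S_c\gets$ empty list}
$Q\gets$ list of all characters, in any order\;
\For{$i=2,\dots,n+1$}{
  \ForEach{$c$ in $Q$, from the front, stopping as soon as $\len[c]\le\LCP[i]$\label{line:walk}}{
    \lIf{$\pos[c]\ne0$}{append $\pos[c]$ to $S_c$}
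    $(\len[c],\pos[c])\gets(\LCP[i],0)$\label{line:fall}\tcp*[r]{$f_c$ falls}
  }
  \If{$i\le n$ {\bf and} $\BWT[i-1]\ne\BWT[i]$}{
    \For{$k\in\{i-1,i\}$}{
      $c\gets\BWT[k]$\;
      \If{$\len[c]<\LCP[i]$}{
        $(\len[c],\pos[c])\gets(\LCP[i],\,n-\SA[k]+1)$\label{line:rise}\tcp*[r]{$f_c$ rises}
        move $c$ to the front of $Q$\;
      }
    }
  }
}
\Return the concatenation of $S_1,\dots,S_\sigma$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $T[1,n]$ be a text over an alphabet of size $\sigma\le n$. Algorithm~\ref{alg:peaks} computes a Suffixient Array of $T$, and hence a smallest suffixient set, in one pass over $\SA$, $\LCP$ and $\BWT$. It takes $O(n)$ time and $O(\sigma)$ words besides the $O(\chi)$ words of the output.
\end{theorem}

\begin{proof}
We claim that after round $i$ we have $\len[c]=f_c(i)$ for all $c$, and $Q$ is sorted by non-increasing $\len$. The initialization gives this for $i=1$.

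By \eqref{eq:profile}, $f_c$ falls at $i$ exactly when $f_c(i-1)>\LCP[i]$. It rises exactly when $i$ is a $c$-run break and $f_c(i-1)<\LCP[i]$. In both cases the new value is $\LCP[i]$. Since $Q$ is sorted, Line~\ref{line:fall} is executed exactly for the profiles that fall. This caps all values at $\LCP[i]$, which preserves their order. Line~\ref{line:rise} is then executed exactly for the profiles that rise. Their new value $\LCP[i]$ is a largest one, so moving them to the front keeps $Q$ sorted. This proves the claim.

Consequently, $\pos[c]\ne0$ if and only if the latest change of $f_c$ was a rise. A position is therefore appended to $S_c$ exactly when a fall follows a rise with no change in between, that is, once for each peak. The position appended is the sample of that peak, stored by Line~\ref{line:rise}. By Lemma~\ref{lem:peaks}, the output is a Suffixient Array.

A round takes constant time, plus constant time per fall. By Lemma~\ref{lem:falls}, the total is $O(n+\sigma)=O(n)$. Apart from the output lists, the algorithm stores only $\len$, $\pos$, $Q$ and the last two input triples.
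\end{proof}

\subsection{Starting from the text, in linear or compressed space}\label{sec:space}

Only this last step uses outside results, and they play the same role as in~\cite{source}. For a string of length $n$ over $[n]$, the Suffix Array~\cite{KSB} and the LCP array~\cite{Kasai} can be computed in $O(n)$ time and words. Since $\BWT[i]=T[n-\SA[i]+1]$, Theorem~\ref{thm:main} gives the first statement below. For the second, we pass each triple to Algorithm~\ref{alg:peaks} as soon as it is produced.

\begin{corollary}\label{cor:text}
A Suffixient Array can be computed from $T$ in $O(n)$ time and $O(n)$ words. Moreover, given any procedure that emits the triples $(\SA[i],\LCP[i],\BWT[i])$ in order, using time $t$ and $w$ words, it can be computed in $t+O(n)$ time and $w+O(\sigma+\chi)$ words.
\end{corollary}

Prefix-free parsing of $\rev T$ is such a procedure, with $w=O(|D|+|P|)$, where $|D|$ and $|P|$ are the sizes of its dictionary and its parse~\cite{PFP,Kuhnle,MONI}. This gives the compressed-space construction of \cite[Section 6.2]{source}, without the term $\bar r\log\sigma$ in the running time.

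If every character of $\Sigma$ occurs in $T$, then each one is an extension and appears in $\BWT$, so $\sigma\le\min\{\chi,\bar r\}$. Algorithm~\ref{alg:peaks} then uses $O(\chi)\subseteq O(\bar r)$ words including its output, which meets the space target suggested in~\cite{ON}.

\section{Future Work}

\paragraph{Run-length input}
The peaks depend only on the rows next to run breaks and on the minimum of $\LCP$ inside each run, which is $O(\bar r)$ words of information. Lemma~\ref{lem:falls}, however, bounds the work in terms of $n$. Is there an equally simple scan of this shorter input that takes $O(\bar r)$ time and $O(\sigma)$ words?

\paragraph{Experiments}
We have not implemented Algorithm~\ref{alg:peaks}. It remains to compare it in practice with the implementations of~\cite{source,ON}, especially on large alphabets.

\end{document}
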